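# Nomographic Order: The Limits of Function Computation in Gaussian Sensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion center in a Gaussian sensor network can compute a nomographic function, that is, a post-processed sum of pre-processed readings, essentially as fast as it can receive one reading. In this paper, it is shown that for analytic functions such representations account for everything any code can achieve, up to a universal constant. We assign to every real-analytic function of $N$ readings its *nomographic order* $m$, the least number of sums from which it can be recovered. At high accuracy and high signal-to-noise ratio, the optimal computation rate lies between $1/m$ and $3/(m+1)$ times the single-user rate. It equals $1/m$ times that rate unless a small set of nodes plays a distinguished role, and also for every symmetric function with $m\le\lceil N/2\rceil$. The full single-user rate is achievable if and only if $m=1$, and every other analytic function loses at least one third of it. The main tool is a structure theorem that turns small ranks across all cuts of the network into an explicit nomographic representation. Exact results follow for moments and for overlapping clusters. The maximum and the median are shown to gain nothing from the channel.

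## I. Introduction

The fusion center (FC) of a sensor network is usually interested in a function of the readings rather than in the readings themselves [1]. A *separation-based* scheme first collects all $N$ readings, which at high signal-to-noise ratio (SNR) takes $N$ times as long as collecting one. If the desired function is a sum, the superposition of signals on the multiple-access channel (MAC) removes this factor [2]. Goldenbaum, Boche, and Stańczak [3] extended the gain to *nomographic functions*

$$f(s_1,\dots,s_N)=\psi\Big(\sum_{i=1}^N\varphi_i(s_i)\Big).\tag{1}$$

They treated all other continuous functions by means of Kolmogorov's theorem [4]. Since this takes $2N+1$ sums per function value, their universal scheme is slower than separation.

The basic question therefore remains: which functions gain from the channel, and by how much? Representation theorems do not answer it. Every function has the form (1) if discontinuous maps are admitted [5], and a code may use discontinuous maps and mix arbitrarily many readings. It is thus conceivable that codes without any nomographic structure compute many more functions quickly.

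We show that for real-analytic functions they do not. Let $m(f)$ be the least number of sums from which $f$ can be recovered. Let $d(f)$ be the optimal computation rate over all codes, normalized by the single-user rate, in the limit of high accuracy and high SNR. Our main result is

$$\frac1{m(f)}\le d(f)\le\frac3{m(f)+1}\tag{2}$$

for every nonconstant analytic $f$ and every $N$. Moreover:

- The lower bound is exact for all *robust* functions, in which no small set of nodes is distinguished, and for all symmetric functions with $m(f)\le\lceil N/2\rceil$.
- We have $d(f)=1$ if and only if $f$ is nomographic. Otherwise $d(f)\le2/3$, and $d(f)\le1/2$ if $f$ depends on at least three readings.

The lower bounds require the readings to stay away from the poles of the pre-processing functions, just as the geometric mean is treated away from zero in [3]. The upper bounds need no such restriction.

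### A. Related Work and Paper Organization

Most work on nonlinear over-the-air computation constructs schemes; see [6]–[8]. The closest converse is that of Karamchandani, Niesen, and Diggavi [9], who show that separation is optimal for most pairs of target functions and two-user deterministic channels. It does not determine the rate of a given function on the Gaussian MAC. Razavikia [10] obtains limits for continuous encoders that use one complex channel symbol. Dong, Sun, and Jafar [11] determine the degrees of freedom for delivering a sum from two transmitters to two receivers.

Several classical ideas enter our proofs. The rank of a function across a cut goes back to Leontief [12] and Abelson [13], and Lemma 4 combines it with a standard cut-set argument. What is new is that these ranks suffice to *construct* a representation (Theorems 1 and 2). The rank-one case of Theorem 2(a) is the classical criterion for additive separability [12], [14]. A linear ancestor of Theorem 1 is the fact that a matrix whose off-diagonal blocks all have rank at most $\rho$ can be given rank at most $3\rho$ by changing its diagonal [15]. In spirit, our results parallel the optimality of linear sketches for data streams [16]. The division step in Lemma 2 is an elementary instance of Malgrange's theory [17]. For two nodes, we use a closure condition of web geometry [18] in a counting argument of Elekes–Rónyai type [19], [20], here carried out for entropies of arbitrarily long blocks.

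Section II states the problem, and Section III develops the structure theory. Section IV describes the computation scheme. Section V proves the converses and determines the optimal rates. Section VI concludes the paper.

### B. Notational Remarks

Logarithms are binary, $\log^+x=\max\{\log x,0\}$, and $\|\cdot\|$ is the maximum norm. For $A\subseteq[N]=\{1,\dots,N\}$, we write $A^c$ for its complement, $s_A=(s_i)_{i\in A}$, and $\nabla_Af$ for the row vector $(\partial_if)_{i\in A}$. Analytic means real-analytic, and a meromorphic function is a quotient of analytic functions. A property holds *generically* if it holds on a dense open set. We often use the identity theorem: an analytic function on an open box is either identically zero or generically nonzero.

## II. Network Model & Problem Statement

We adopt the model of [3]. Node $i\in[N]$ observes readings $s_i[t]\in\mathbb D$, where $\mathbb D$ is a compact subset, with nonempty interior, of an open interval $\mathbb I$. The nodes form $L$ possibly overlapping clusters $C_1,\dots,C_L$. FC $\ell$ wants a function $f_\ell:\mathbb I^{C_\ell}\to\mathbb R$ of the readings in its cluster and receives

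$$Y_\ell[\tau]=\sum_{i\in C_\ell}x_i[\tau]+Z_\ell[\tau],\qquad\tau=1,\dots,n,\tag{3}$$

where the noise is i.i.d. standard Gaussian and $\sum_\tau x_i[\tau]^2\le nP$. Unless stated otherwise, $L=1$, $C_1=[N]$, and $f=f_1$.

**Definition 1.** A $(T,n)$ *computation code* consists of an arbitrary encoder $\mathbb D^T\to\mathbb R^n$ for each node, subject to the power constraint, and a decoder $\mathbb R^n\to\mathbb R^T$ for each FC. A rate $R$ is *achievable at accuracy* $\varepsilon$ if, for every $\delta>0$ and all large $n$, there is a code with $T\ge nR$ and the following property. For every choice of readings, with probability at least $1-\delta$, all function values are estimated to within $\varepsilon$. The supremum of these rates is denoted by $R(f,\varepsilon)$.

One reading takes about $\log(1/\varepsilon)$ bits, which suggests the following normalization.

**Definition 2.** Let $\underline R(f)$ and $\overline R(f)$ be the lower and upper limits of $R(f,\varepsilon)\log(1/\varepsilon)$ as $\varepsilon\to0$. We say that the *degrees of freedom* satisfy $a\le d(f)\le b$ if

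$$a\le\liminf_{P\to\infty}\frac{\underline R(f)}{\frac12\log P}\qquad\text{and}\qquad\limsup_{P\to\infty}\frac{\overline R(f)}{\frac12\log P}\le b.$$

Separation gives $d(f)\ge1/N$ for every Lipschitz function. The problem is to determine $d(f)$.

## III. Nomographic Order and Cut Rank

In this section and the next, $f$ is a nonconstant analytic function on $\mathbb I^N$.

**Definition 3.** A *pre-processing map* is a map $\varphi:\mathbb I\setminus\Sigma\to\mathbb R^m$ whose derivative is meromorphic on $\mathbb I$, with set of poles $\Sigma$. Such maps $\varphi_1,\dots,\varphi_N$ form a *representation of order* $m$ if

$$f=\psi\circ\Phi,\qquad\Phi(s)=\sum_{i=1}^N\varphi_i(s_i),\tag{4}$$

holds on some nonempty open set with an analytic $\psi$. The least possible $m$ is the *nomographic order* $m(f)$.

Poles are admitted so that logarithms are included. Clearly $m(f)\le N$. By the chain rule and the constant rank theorem, (4) is equivalent to the condition that, on some nonempty open set,

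$$\nabla f(s)\ \text{ lies in the row space of }\ D\Phi(s)=\big[\varphi_1'(s_1),\dots,\varphi_N'(s_N)\big].\tag{5}$$

Since (5) amounts to the vanishing of minors, it then holds generically. Hence (4) holds near every generic point, with a $\psi$ that may depend on the point.

**Definition 4.** For $A\subseteq[N]$, let

$$E_A(s_A)=\operatorname{span}\{\nabla_Af(s_A,z):z\in\mathbb I^{A^c}\},\qquad r(A)=\max_{s_A}\dim E_A(s_A).$$

The *cut rank* of $f$ is $\rho(f)=\max_Ar(A)$.

By the identity theorem, the dimension $r(A)$ is attained generically, and $z$ may be restricted to any nonempty open set.

**Lemma 1.** *Suppose that (4) holds with $m$ sums on an open box.*

*(a) We have $\rho(f)\le m$.*

*(b) Suppose that $\psi$ has a connected domain and linearly independent partial derivatives, and that the columns of $D\Phi$ outside $A$ have generic rank $m$. Then, on the box, $E_A(s_A)$ is the row space of $[\varphi_i'(s_i)]_{i\in A}$. If these columns also have generic rank $m$, then $\rho(f)=m(f)=m$.*

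*Proof.* We have $\nabla_Af=(\nabla\psi\circ\Phi)\,[\varphi_i'(s_i)]_{i\in A}$, which gives (a). In (b), the values $\Phi(s_A,z)$ cover an open set as $z$ varies, and on every open set the values of $\nabla\psi$ span $\mathbb R^m$. ∎

The number $r(A)$ counts the parameters that the nodes in $A$ must pass on if they can cooperate fully and tailor their message to the cut. A representation (4) allows no cooperation and must serve all cuts at once. The next theorem shows that this makes little difference.

**Theorem 1.** *Every nonconstant analytic function satisfies*

$$\rho(f)\le m(f)\le3\rho(f)-1.$$

*Proof.* See Appendix A. ∎

The factor three can only be caused by a few distinguished nodes.

**Definition 5.** We call $f$ *robust* if the readings of any set of at most $4\rho(f)-2$ nodes can be frozen at values for which the remaining function still has cut rank $\rho(f)$.

**Theorem 2.** *(a) If $f$ is robust, then $m(f)=\rho(f)$.*

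*(b) If $f$ is symmetric and $N\ge2\rho(f)+1$, then $m(f)=\rho(f)$, and all nodes can use the same pre-processing map.*

*Proof.* See Appendix B. ∎

**Remark 1.** Lemma 1(a) only needs a continuously differentiable representation on some small box. By Theorem 1, any such local representation with $m$ sums can be replaced by one in the sense of Definition 3 with at most $3m-1$ sums.

## IV. Reliable Computation of Analytic Functions Over the Gaussian MAC

### A. Data Pre- and Post-Processing

The post-processing function in (4) is only local, and it can be singular where $D\Phi$ loses rank. Since Definition 1 covers all readings, we need a uniform substitute.

Call a representation *reduced* if there is a node set $Q$ such that $\Phi(s)=(s_Q,\Phi_K(s_K))$ with $K=Q^c$, where $D\Phi_K$ generically has full row rank, even after any one column is deleted. The nodes in $Q$ thus report their readings individually.

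**Lemma 2.** *There is a reduced representation of order $m(f)$. For every reduced representation with no pole in $\mathbb D$ and every $k\in\mathbb N$, there is a constant $c_k$ such that*

$$|f(s)-f(s')|\le c_k\big(\|\Phi(s)-\Phi(s')\|+\|s-s'\|^k\big)\qquad\text{for all }s,s'\in\mathbb D^N.\tag{6}$$

*Proof.* See Appendix C. ∎

From now on, achievability statements assume that $\mathbb D$ contains no pole of the reduced representation in use. The poles form a discrete set.

Put $\eta=\varepsilon/(2c_k)$. Each node rounds the $m(f)$ components of $\varphi_i(s_i)$ down to multiples of $\eta/N$, and it rounds $s_i$ down to a multiple of $\eta^{1/k}$. Suppose the FC learns the $m(f)$ sums of the rounded components and the $N$ coarsely rounded readings. It then selects any $s'\in\mathbb D^N$ that would produce the same data and outputs $f(s')$. By (6), the error is at most $\varepsilon$.

### B. Nested Lattice Coding

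The sums are protected by the following result, which is established in the proof of [3, Thm. 5] with the lattice codes of [21], [22].

**Lemma 3.** *Suppose each node holds a sequence of integers from $\{0,\dots,2^b-1\}$. Every FC can recover the sequence of sums over its cluster, with vanishing maximal error probability, at any rate below $\frac12\log^+P/(b+\log N)$ sums per channel use.*

**Theorem 3.** *We have $\underline R(f)\ge\frac1{2m(f)}\log^+P$.*

*Proof.* After a shift, each rounded component is an integer with $\log(1/\varepsilon)+O(1)$ bits. Each coarse reading has $\frac1k\log(1/\varepsilon)+O(1)$ bits and is sent as a sum to which the other nodes contribute zero. Lemma 3 gives

$$R(f,\varepsilon)\ge\frac{\frac12\log^+P}{(m(f)+N/k)\log(1/\varepsilon)+O(1)}.$$

Let $\varepsilon\to0$ and then $k\to\infty$. ∎

## V. Optimal Computation Rates

We begin with a converse that holds for any number of clusters.

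**Lemma 4.** *Let $A$ be a set of $r$ nodes. For $\nu=1,\dots,r$, let $F_\nu(s_A)=f_{\ell_\nu}(s_A,z^{(\nu)})$, where $A\subseteq C_{\ell_\nu}$ and $z^{(\nu)}$ has entries in $\mathbb D$. Suppose $F=(F_1,\dots,F_r)$ is continuously differentiable and has a nonsingular Jacobian at an interior point of $\mathbb D^A$. Then*

$$\overline R\le\frac1{2r}\log(1+rP).$$

*Proof.* On a small cube around that point, $\|F(u)-F(u')\|\ge c\|u-u'\|$ for some $c>0$. Let the readings of the nodes in $A$ be independent and uniform on a grid of spacing $3\varepsilon/c$ in this cube. Each reading then has entropy $\log(1/\varepsilon)-O(1)$.

Consider an observer of $Y_A=\sum_{i\in A}X_i+Z$. By adding the codewords that the other nodes assign to the constant readings $z^{(\nu)}$, the observer simulates FC $\ell_\nu$. With probability at least $1-r\delta$, this yields all $r$ functions $F_\nu$ to within $\varepsilon$ at all times, and hence all readings in $A$. The $r$ codewords are independent, so Fano's inequality gives

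$$(1-r\delta)\,rT\big(\log(1/\varepsilon)-O(1)\big)-1\le\tfrac n2\log(1+rP).$$

Let $n\to\infty$, $\delta\to0$, and $\varepsilon\to0$. ∎

### A. The Single Cluster Case

#### 1) Analytic Functions

We can now state the main result.

**Theorem 4.** *Let $f$ be nonconstant and analytic, with $m=m(f)$ and $\rho=\rho(f)$. For every $P>0$,*

$$\frac1{2m}\log^+P\le\underline R(f)\le\overline R(f)\le\frac1{2\rho}\log(1+\rho P).\tag{7}$$

*In particular, (2) holds. Furthermore:*

*(a) If $f$ is robust, or symmetric with $m\le\lceil N/2\rceil$, then $\rho=m$ and $d(f)=1/m$.*

*(b) Every other symmetric $f$ satisfies $1/N\le d(f)\le1/\lceil N/2\rceil$.*

*Proof.* The lower bound is Theorem 3. For the upper bound, take $\rho$ independent gradients across a maximizing cut and select $\rho$ coordinates on which they remain independent. These coordinates form the set $A$ of Lemma 4. By the identity theorem, all points involved can be chosen in the interior of $\mathbb D$. Theorem 1 gives $\rho\ge(m+1)/3$, and (2) follows.

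The robust case is Theorem 2(a). For symmetric $f$, Theorem 2(b) shows that $\rho=m$ whenever $\rho<\lceil N/2\rceil$. Thus $\rho\ge\min\{m,\lceil N/2\rceil\}$, which gives the remaining claims. ∎

**Example 1 (Central Moments).** For $k\ge2$, the $k$th central moment is a polynomial $\psi$ in the power sums $p_j=\sum_is_i^j$, $1\le j\le k$. For $j\ge2$, the derivative $\partial\psi/\partial p_j$ is a nonzero multiple of $p_1^{k-j}$, while $\partial\psi/\partial p_1$ contains the monomial $p_1^{k-1}$. Lemma 1(b) and (7) give $d(f)=1/k$ for $N\ge2k$. In particular, no code computes the variance at more than half the degrees of freedom of the mean.

**Example 2 (Residual Energy).** The energy of $s$ outside a known $q$-dimensional signal subspace is $\sum_is_i^2-\|\sum_is_ib_i\|_2^2$, for suitable $b_i\in\mathbb R^q$. Suppose the nodes split into two groups of more than $q$ nodes, in each of which the $b_i$ span $\mathbb R^q$. Then Lemma 1(b) gives $d(f)=1/(q+1)$.

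Such gains are exceptional, as the next result shows.

**Corollary 1.** *For $N\ge2$ and $\mathbb D=[0,1]$, an open and dense set of functions in $C^1(\mathbb D^N)$ satisfies $1/N\le d(f)\le1/(N-1)$.*

*Proof.* Take $A=[N-1]$, an interior point $s_A$, and distinct values $z^{(1)},\dots,z^{(N-1)}$ of $s_N$. Nonsingularity of the Jacobian in Lemma 4 is an open condition on $f$. Adding $\eta\sum_{i<N}s_is_N^{i-1}$ to $f$ adds $\eta$ times a Vandermonde matrix to this Jacobian. The condition therefore holds for all but finitely many $\eta$. ∎

#### 2) Functions Computable at Full Rate

For two nodes, every nonconstant function has cut rank one, so (7) cannot tell nomographic functions from others. An argument that uses the additivity of the channel does.

**Theorem 5.** *Let $f$ be nonconstant and analytic. If $m(f)=1$, then $d(f)=1$. Otherwise $d(f)\le2/3$, and $d(f)\le1/2$ if $f$ depends on at least three readings.*

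*Proof.* The first claim follows from (7). If $f$ depends on at least three readings and $\rho(f)=1$, then $f$ is robust, so $m(f)=1$. Hence $m(f)>1$ implies $\rho(f)\ge2$ and $d(f)\le1/2$. A function of one reading has order one. Functions of exactly two readings are treated in Appendix D. ∎

#### 3) Order Statistics

Across every cut, the maximum can be summarized by one number. It nevertheless gains nothing from the channel, so analyticity is essential for cuts to govern the rate. A related statement for continuous one-shot encoders appears in [23].

**Theorem 6.** *If $f$ is the $k$th smallest reading, $1\le k\le N$, then for every $P>0$,*

$$\underline R(f)=\overline R(f)=\frac1{2N}\log(1+NP).$$

*Proof.* Time division with power $NP$ achieves this rate. For the converse, choose separated intervals $J_0<J_1<\dots<J_{N+1}$ in $\mathbb D$. Let the readings of node $i$ be independent and uniform on a grid of spacing $3\varepsilon$ in $J_i$.

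The FC decodes the block of node $k$. It subtracts that node's codeword, adds the same node's codeword for a constant block in $J_0$, and decodes again. This reveals the block of node $k-1$, and repeating the step reveals all lower nodes. Starting again from the received signal and using $J_{N+1}$ reveals all higher nodes. The total error probability is at most $N\delta$, and Fano's inequality completes the proof as in Lemma 4. ∎

### B. The Multiple Cluster Case

In [3], overlapping clusters with different nomographic functions are served one after another. We now determine when this is necessary.

Let each $f_\ell$ be symmetric, nonconstant, and analytic, of order $m_\ell<|C_\ell|/2$. By Theorem 2(b), it has a representation of order $m_\ell$ with one common pre-processing map. Let $\mathcal V_\ell$ be the real span of the components of the derivative of this map, and put

$$M=\dim(\mathcal V_1+\dots+\mathcal V_L).$$

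**Theorem 7.** *Suppose that at least $M$ nodes belong to all clusters and that $|C_\ell|\ge M+m_\ell$ for every $\ell$. Then*

$$\frac1{2M}\log^+P\le\underline R\le\overline R\le\frac1{2M}\log(1+MP),$$

*so the network has exactly $1/M$ degrees of freedom.*

*Proof.* Let every node apply antiderivatives of a basis of $\mathcal V_1+\dots+\mathcal V_L$. The $m_\ell$ sums needed by FC $\ell$ are linear combinations of the $M$ sums over its cluster. By minimality of $m_\ell$, we have $\dim\mathcal V_\ell=m_\ell$, so any $m_\ell$ columns of its representation are generically independent. The representation is therefore reduced, and the scheme of Section IV applies to all clusters at once.

For the converse, let $A$ consist of $M$ common nodes, and work near a generic interior point of $\mathbb D^N$. The partial derivatives of each post-processing function are linearly independent, since otherwise one sum could be removed. By Lemma 1(b), the gradients $\nabla_Af_\ell(s_A,z)$ span $\{(\omega(s_i))_{i\in A}:\omega\in\mathcal V_\ell\}$. For generic $s_A$, these spaces together span $\mathbb R^A$. Lemma 4 applies with $r=M$. ∎

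For nomographic functions, time division is thus optimal in this setting exactly when the derivatives of the $L$ pre-processing functions are linearly independent. For positive readings, three FCs that want the arithmetic mean, the geometric mean, and the Euclidean norm obtain $1/3$. If the second one wants the variance instead, they obtain $1/2$.

### C. Discussion of the Results

Neither bound in (7) depends on $N$ except through the function. When $\rho=m$ and $P\ge1$, they differ by at most $\frac1{2m}\log(1+m)$. Whether the rate stays bounded away from zero as a network grows is, at high SNR, decided by the nomographic order alone.

The proof of Theorem 1 is constructive. The pre-processing maps are integrals of quotients of Jacobian minors of $f$, with all variables but one frozen.

Several gaps remain. We do not know whether $d(f)=1/m(f)$ for every analytic function, or whether the constant three in Theorem 1 is best possible. For non-nomographic functions of two readings, we only obtain $1/2\le d(f)\le2/3$. Readings arbitrarily close to a pole of a pre-processing map are not covered by the achievability result.

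## VI. Conclusion

Nomographic representations were introduced into over-the-air computation as a way to obtain high rates. We have shown that, for analytic functions, they are also necessary. No code exceeds the degrees of freedom of the best representation by more than a factor of three, and for robust functions and symmetric functions of order at most $\lceil N/2\rceil$, no code exceeds them at all. The single-user rate is reserved for nomographic functions. Theorem 6 shows that a corresponding theory for piecewise analytic functions will need an invariant finer than the cut rank.

## Appendix

### A. Proof of Theorem 1

The lower bound is Lemma 1(a). Write $\rho=\rho(f)$. Call a pair $(A,B)$ of disjoint node sets a *pivot* if $|A|=\rho$ and there are $z^{(1)},\dots,z^{(\rho)}\in\mathbb I^B$ such that the functions $F_\nu=f|_{s_B=z^{(\nu)}}$ satisfy

$$\Delta:=\det D_AF\not\equiv0.$$

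Here $D_AF$ is the matrix with rows $\nabla_AF_\nu$.

*Step 1: There is a pivot with $|B|\le\rho-1$.* As in the proof of Theorem 4, there is a set $A$ with $|A|=r(A)=\rho$. For $B\subseteq A^c$, let $E(B,s)$ be the span of the vectors $\nabla_Af$ obtained from $s$ by varying $s_B$. Let $e(B)$ be its maximal dimension, which is attained generically. Then $e(\varnothing)=1$.

Suppose that $e(B\cup\{i\})=e(B)$ for all $i\notin A\cup B$. On a box where $\dim E(B,s)=e(B)$, we have $E(B,s)=E(B\cup\{i\},s)$, and the latter does not depend on $s_i$. On this box, $E(B,s)$ therefore depends on $s_A$ only. By the identity theorem, it contains $E_A(s_A)$, so $e(B)=\rho$.

Consequently, as long as $e(B)<\rho$, some node can be added to $B$ so that $e(B)$ increases. After at most $\rho-1$ additions, $(A,B)$ is a pivot.

*Step 2: Separation of variables.* Let $(A,B)$ be any pivot and $K=(A\cup B)^c$. Where $\Delta\ne0$, define

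$$W(s_A,s_K)=(D_AF)^{-1}D_KF.$$

Since $r(A\cup K)\le\rho$, the $\rho$ gradients of the $F_\nu$ span $E_{A\cup K}$ there. Hence, for all $s_B$,

$$\nabla_Kf=\nabla_Af\cdot W.\tag{8}$$

Now fix $i\in K$. Since $r(A\cup\{i\})\le\rho$, the rows of $[D_AF,\partial_iF]$ form a basis of $E_{A\cup\{i\}}(s_A,s_i)$ wherever $\Delta\ne0$. Thus the identity matrix followed by the $i$th column of $W$ is the reduced row echelon basis of this space. It follows that *the $i$th column of $W$ depends only on $s_A$ and $s_i$*. Denoting this meromorphic column by $W_{A,i}$, we have

$$\partial_if=\nabla_Af\cdot W_{A,i}(s_A,s_i).\tag{9}$$

*Step 3: The representation.* If $K$ is empty, then $m(f)\le N\le2\rho-1$. Otherwise, choose $s_K^0$ with $\Delta(\cdot,s_K^0)\not\equiv0$ and $\dim E_K(s_K^0)=r(K)$.

Every row of $W(s_A,s_K)$ lies in $E_K(s_K)$, being a combination of the vectors $\nabla_KF_\nu$. By (8) and continuity, the rows of $W(s_A,s_K^0)$ span $E_K(s_K^0)$ as $s_A$ varies. Select $r(K)$ independent rows, the $j$th being row $\nu_j$ at the point $s_A=u^{(j)}$.

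For $i\in K$, let $\varphi_i'(s_i)\in\mathbb R^{r(K)}$ have as its $j$th component the entry $(\nu_j,i)$ of $W$, evaluated at $u^{(j)}$ and with the other variables in $K$ frozen at $s_K^0$. This function is meromorphic on $\mathbb I$.

By Step 2, for $s_K$ near $s_K^0$, the rows of $[\varphi_i'(s_i)]_{i\in K}$ are rows of the matrices $W(u^{(j)},s_K)$. They lie in $E_K(s_K)$ and remain independent, so they span it. Hence (5) holds for

$$\Phi(s)=\Big(s_A,\ s_B,\ \sum_{i\in K}\varphi_i(s_i)\Big).$$

The order of this representation is $|A|+|B|+r(K)\le3\rho-1$. ∎

### B. Proof of Theorem 2

We use the notation of Appendix A. For $i\in A$, let $W_{A,i}$ be the corresponding unit vector, so that (9) still holds. Write $W_{A,A'}$ for the matrix with columns $W_{A,i}$, $i\in A'$. Substituting the points $z^{(\nu)}$ of a pivot gives the following uniqueness property.

**(U)** If $(A,B)$ is a pivot and $\nabla_Af\cdot v=0$ for a meromorphic vector $v$ that does not depend on $s_B$, then $v=0$.

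Below, variables are always frozen at values for which no denominator vanishes identically.

*Part (a).* Apply Step 1 three times, each time freezing the nodes already used. Robustness yields three pairwise disjoint pivots $(A_a,B_a)$, $a=1,2,3$.

For $a\ne b$, (9) gives $\nabla_{A_b}f=\nabla_{A_a}f\cdot W_{A_a,A_b}$, and the last matrix does not depend on $s_{B_b}$. Substituting the points of the pivot $(A_b,B_b)$ shows that $(A_a,B_b)$ is a pivot as well.

Every node lies outside $B_1$ or outside $B_2$. Hence $W_{A_a,i}$ exists for all $a$ and $i$, and (U) gives

$$W_{A_a,i}=W_{A_a,A_b}\,W_{A_b,i}.\tag{10}$$

Take $a=1$, $b=2$, and $i\notin A_2$. The left side does not depend on $s_{A_2}$, so we may freeze it at $s_{A_2}^0$. With $G(s_{A_1})=W_{A_1,A_2}(s_{A_1},s_{A_2}^0)$ and $\varphi_i'(s_i)=W_{A_2,i}(s_{A_2}^0,s_i)$, we obtain

$$W_{A_1,i}=G(s_{A_1})\,\varphi_i'(s_i).\tag{11}$$

For $i\in A_2$, use (10) with $a=1$ and $b=3$. By (11), $W_{A_1,A_3}=G\,[\varphi_j'(s_j)]_{j\in A_3}$. Freezing $s_{A_3}$ therefore gives (11) also for these $i$, with

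$$\varphi_i'(s_i)=[\varphi_j'(s_j^0)]_{j\in A_3}\,W_{A_3,i}(s_{A_3}^0,s_i).$$

Thus $\partial_if=(\nabla_{A_1}f\cdot G)\,\varphi_i'(s_i)$ for all $i$. This is (5) with $\rho$ sums.

*Part (b).* By symmetry, all disjoint sets with $|A|=\rho$ and $|B|=\rho-1$ form pivots. As $N\ge2\rho+1$, such a $B$ can be chosen to avoid any given $\rho+2$ nodes. Hence $W_{A,i}$ exists for every set $A$ of $\rho$ nodes and every $i$.

If $A$ and $A'$ differ in one node, (U) gives $W_{A,i}=W_{A,A'}W_{A',i}$ for all $i$. Any two sets of size $\rho$ are connected by such exchanges. All the matrices $W_{A,[N]}$ therefore have the same row space over the field of meromorphic functions. Comparing the columns in $A'$ shows that the identity holds for arbitrary $A$ and $A'$.

Choose disjoint sets $A_1,A_2$ of size $\rho$. As before, (11) holds for $i\notin A_2$, and by symmetry all these $\varphi_i'$ are the same map $\varphi'$. Taking $i\in A_1$ in (11) shows that $[\varphi'(s_i)]_{i\in A_1}$ is generically invertible.

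Append the row $\nabla f$ to $[\varphi'(s_i)]_{i\in[N]}$. By (9) and (11), every minor of size $\rho+1$ whose columns avoid $A_2$ vanishes. There is at least one such minor because $N-\rho\ge\rho+1$. By symmetry, all minors of this size vanish, which proves (5). ∎

### C. Proof of Lemma 2

*Reduction.* Take a representation of order $m=m(f)$, and let $r\le m$ be the generic rank of $D\Phi$. Let $Q$ consist of the nodes whose column cannot be deleted without lowering this rank, and put $K=Q^c$. Generically, all kernel vectors of $D\Phi$ vanish on $Q$. The columns in $K$ have rank $r-|Q|$, also after one of them is deleted.

Near a generic point, the span of the columns in $K$ is thus independent of each $s_i$, so it is a fixed subspace $V$. By the identity theorem, $\varphi_i'$ takes all its values in $V$ for $i\in K$. Apply to these maps a linear map onto $\mathbb R^{r-|Q|}$ that is injective on $V$, and let the nodes in $Q$ report their readings. The generic kernel is unchanged, so (5) still holds. The new representation is reduced and has order $r$, which forces $r=m$.

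*Division.* Now let $\Phi$ be any reduced representation, of order $m$, and let $\Sigma$ be the set of all its poles. Fix a component $\Omega$ of $(\mathbb I\setminus\Sigma)^N$. Let $\mathcal A$ be the set of analytic functions on $\Omega$ that satisfy (5) generically. For $g\in\mathcal A$, write

$$\nabla g=\sum_{j=1}^mg_j\nabla\Phi_j$$

where $D\Phi$ has full rank. We claim that each $g_j$ extends analytically to $\Omega$.

By Cramer's rule, $\Delta g_j$ is analytic for every maximal minor $\Delta$ of $D\Phi$. The ring of convergent power series at a point of $\Omega$ has unique factorization. Write $g_j$ as a quotient in lowest terms, and suppose its denominator has a prime factor $\pi$. Then $\pi$ divides every maximal minor.

Because the representation is reduced, for each $i$ there is a nonzero maximal minor $\Delta$ with $\partial_i\Delta=0$. Write $\Delta=\pi^ew$ with $e\ge1$ and $\pi\nmid w$. Differentiating gives $ew\,\partial_i\pi=-\pi\,\partial_iw$, so $\pi$ divides $\partial_i\pi$. This holds for all $i$. Hence $\pi$ divides all its derivatives, which then all vanish at the base point. This forces $\pi=0$, a contradiction, and the claim follows.

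Near a point of full rank, $g=\psi\circ\Phi$ and $g_j=(\partial_j\psi)\circ\Phi$, so $g_j\in\mathcal A$. Iterating from $f_0=f$, we obtain analytic functions $f_\alpha$ on $\Omega$, indexed by multi-indices $\alpha$, with

$$\nabla f_\alpha=\sum_jf_{\alpha+e_j}\nabla\Phi_j.$$

*The estimate.* Let $s,s'$ lie in a compact box in $\Omega$, and put

$$G(u)=\sum_{|\alpha|<k}f_\alpha(u)\,\frac{(\Phi(s)-\Phi(u))^\alpha}{\alpha!}.$$

Its gradient telescopes to

$$\nabla G(u)=\sum_{|\alpha|=k-1}\sum_jf_{\alpha+e_j}(u)\,\frac{(\Phi(s)-\Phi(u))^\alpha}{\alpha!}\,\nabla\Phi_j(u),$$

which is $O(\|s-u\|^{k-1})$. Integration along the segment from $s'$ to $s$ gives $G(s)-G(s')=O(\|s-s'\|^k)$. Moreover, $G(s)=f(s)$ and $G(s')=f(s')+O(\|\Phi(s)-\Phi(s')\|)$. This proves (6) on the box.

Finally, $\mathbb D^N$ is covered by finitely many compact boxes, one in each component that it meets. Different boxes have positive distance, so (6) extends to $\mathbb D^N$ with a larger constant. ∎

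### D. Proof of Theorem 5 for Two Readings

The readings of all other nodes can be fixed, so let $N=2$. Put

$$\lambda=\partial_1f/\partial_2f,\qquad\kappa=\partial_1\partial_2\log|\lambda|.$$

If $\kappa\equiv0$, then near a generic point $(u_0,v_0)$ we have $\lambda(u,v)=\lambda(u,v_0)\lambda(u_0,v)/\lambda(u_0,v_0)$, and (5) holds with one sum. Since $m(f)=2$, there is thus an interior point of $\mathbb D^2$ at which $\partial_1f$, $\partial_2f$, and $\kappa$ are all nonzero. Below, $c$ and the $O(\cdot)$ terms may depend on $f$, but not on $\varepsilon$, $P$, or the code.

*Step 1: A closure inequality.* We claim that on a small square around this point, the four conditions

$$|f(p,q)-f(p',q')|\le\varepsilon,\qquad(p,p')\in\{(u,u'),(\tilde u,\tilde u')\},\quad(q,q')\in\{(v,v'),(\tilde v,\tilde v')\},$$

imply

$$|u-u'|\,|u-\tilde u|\,|v-\tilde v|\le c\varepsilon.\tag{12}$$

Given $u,v,u',\tilde u,\tilde v$, define $v_*,\tilde u_*,\tilde v_*$ implicitly by

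$$f(u',v_*)=f(u,v),\qquad f(\tilde u_*,v_*)=f(\tilde u,v),\qquad f(u',\tilde v_*)=f(u,\tilde v).$$

Both partial derivatives are bounded away from zero, so these three numbers are within $O(\varepsilon)$ of $v',\tilde u',\tilde v'$. Therefore $\Gamma:=f(\tilde u,\tilde v)-f(\tilde u_*,\tilde v_*)=O(\varepsilon)$.

The analytic function $\Gamma$ vanishes if $u'=u$, if $\tilde u=u$, or if $\tilde v=v$. Hence $\Gamma=(u'-u)(\tilde u-u)(\tilde v-v)\Gamma_0$ with $\Gamma_0$ analytic. Implicit differentiation gives

$$\frac{\partial\Gamma}{\partial u'}\Big|_{u'=u}=\partial_2f(\tilde u,\tilde v)\,\lambda(u,\tilde v)\left[1-\frac{\lambda(\tilde u,\tilde v)\lambda(u,v)}{\lambda(\tilde u,v)\lambda(u,\tilde v)}\right].$$

So $\Gamma_0=-\kappa\,\partial_1f\ne0$ at the base point, and (12) follows.

*Step 2: Reduction to integer sums.* Let $\theta$ be the side length of the square and $b=\lceil\log(1/\varepsilon)\rceil$. Let the blocks of readings $U,V$ have independent entries, uniform on grids of $2^b$ points with spacing $\theta2^{-b}$ in the two sides.

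Let $a_1(U),a_2(V)\in\mathbb Z^n$ be the codewords rounded down componentwise. Put

$$S=a_1(U)+a_2(V),\qquad F[t]=\lfloor f(U[t],V[t])/\varepsilon\rfloor.$$

The power constraint gives $H(S)\le\frac n2\log(1+P)+O(n)$. Each coordinate of $Y-S$ has variance at most two, so $I(U,V;Y|S)\le n/2$. An accurate estimate leaves at most three values for $F[t]$. With Fano's inequality,

$$H(F|S)\le H(F|Y)+n/2\le\delta Tb+O(T+n).\tag{13}$$

Given $F$ and $V$, only $O(1)$ values remain for each $U[t]$. Since $V$ is independent of $U$,

$$H(U|a_1(U))=H(U|a_1(U),V)\le H(F|S)+O(T).\tag{14}$$

*Step 3: Many configurations.* Let $(U',V')$ be a conditionally independent copy of $(U,V)$ given $(S,F)$. Then let $(\tilde U,\tilde U')$ be a conditionally independent copy of $(U,U')$ given $(V,V')$. Write $\Xi$ for the collection of all six blocks. We have $H(U,V,U',V')=4Tb-H(S,F)$, and hence

$$H(\Xi)=2H(U,V,U',V')-H(V,V')\ge6Tb-2H(S,F).\tag{15}$$

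By construction,

$$a_1(U)-a_1(U')=a_2(V')-a_2(V)=a_1(\tilde U)-a_1(\tilde U').\tag{16}$$

At every time $t$, moreover, $f(U,V)$ is within $\varepsilon$ of $f(U',V')$, and $f(\tilde U,V)$ is within $\varepsilon$ of $f(\tilde U',V')$.

*Step 4: Few configurations.* Let $\alpha_t$ and $\beta_t$ be the largest integers in $\{0,\dots,b\}$ with

$$|U[t]-U'[t]|\le\theta2^{-\alpha_t},\qquad|U[t]-\tilde U[t]|\le\theta2^{-\beta_t}.$$

Reveal the following quantities in order.

1. The integers $\alpha_t,\beta_t$ cost at most $2T\log(b+1)$ bits.
2. The blocks $U,U',\tilde U$ cost at most $\sum_t\mathbb E[3b-\alpha_t-\beta_t]+O(T)$ bits.
3. By (16), they determine $a_1(\tilde U')$. Since $\tilde U'$ has the law of $U$, (14) shows that it costs at most $H(F|S)+O(T)$ bits.
4. By (12), any two remaining candidates for $V[t]$ differ by $O(\varepsilon2^{\alpha_t+\beta_t})$. This also holds trivially if $\alpha_t=b$ or $\beta_t=b$. Thus $V$ costs at most $\sum_t\mathbb E[\alpha_t+\beta_t]+O(T)$ bits.
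5. Finally, $V'$ costs $O(T)$ bits.

The scales cancel, and we obtain

$$H(\Xi)\le3Tb+2T\log(b+1)+H(F|S)+O(T).$$

Combining this with (13) and (15) yields

$$3T\big((1-\delta)b-O(\log b)\big)\le n\log(1+P)+O(n).$$

Letting $\delta\to0$ and $\varepsilon\to0$ gives $\overline R(f)\le\frac13\log(1+P)+O(1)$. Therefore $d(f)\le2/3$. ∎
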